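\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\operatorname{E}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bV}{\mathbf{V}}

\begin{document}
\title{The Secret-Key Cost of Covert Communication with Channel-State Information at the Transmitter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study covert communication with a rate-limited secret key over a channel whose state is known, causally or noncausally, to the transmitter. Lee, Wang, Khisti, and Wornell found the covert capacity for long keys and left open how much key it requires. We determine the minimum key rate, in single-letter form, for every discrete memoryless channel and both kinds of state information. We then show that no computable formula covers all key rates: the keyless covert capacity cannot be approximated by any algorithm. For the additive white Gaussian noise channel with noncausal state information, we nevertheless find the covert capacity at every key rate.
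\end{abstract}

\section{Introduction}
A communication scheme is covert if a warden who observes the channel cannot tell whether it is in use. On many memoryless channels this limits the number of message bits to the order of the square root of the blocklength \cite{BGT,WWZ,Bloch}. Lee, Wang, Khisti, and Wornell \cite{LWKW} showed that channel-state information (CSI) at the transmitter can make a positive rate possible. They found the covert capacity of a discrete memoryless channel (DMC) when a long enough secret key is available. They also gave a key rate that suffices, and left open whether it is necessary.

Later work concentrated on removing the key. ZivariFard, Bloch, and Nosratinia \cite{ZBN} extract a key from the state, an idea used for wiretap channels by Chia and El Gamal \cite{CEG}. They determine the keyless covert capacity when the receiver also knows the state, and give inner and outer bounds when only the transmitter does. Extensions to action-dependent states appear in \cite{ZW}. To our knowledge, the minimum key rate has remained open in general, even for the additive white Gaussian noise (AWGN) channel.

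We determine this key rate for every DMC. With noncausal CSI, the key rate of \cite{LWKW} is optimal once the input may be randomized. With causal CSI, it must be reduced by one term, which accounts for the G\'acs--K\"orner common part \cite{GK} of the state and the receiver's output.

One would next like a formula for the covert capacity at every key rate. We show that no computable one exists. The proof is a reduction from the subgroup tests of Bowen, Chapman, Lubotzky, and Vidick \cite{BCLV,BCV}. Word problems in groups have been encoded in entropy constraints before \cite{Li,KY}. Uncomputability has recently been shown for relay and interference channels (see the account in \cite{Gauss}) and for the quantum capacity \cite{Quantum}; the last work also refers to \cite{BCLV,BCV}. Our reduction uses one transmitter, one receiver, and the warden. Its main step shows that nearly optimal codes for a certain erasure channel must copy the state through a permutation of the time indices.

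Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the results for DMCs. Sections~\ref{sec:conv} and~\ref{sec:ach} prove the key-rate formulas, and Section~\ref{sec:unc} proves uncomputability. Section~\ref{sec:ex} solves an erasure channel and the AWGN channel at all key rates. Section~\ref{sec:end} lists what remains open.

\section{Problem Formulation}\label{sec:model}
We use the model of \cite{LWKW}. A DMC has finite alphabets, an independent and identically distributed (IID) state with probability mass function (PMF) $P_S$, and law $P_{Y,Z|S,X}$. The receiver sees $Y$ and the warden sees $Z$. The ``no input'' symbol $x_0$ produces the PMF $Q_0$ at the warden. Both $P_S$ and $Q_0$ have full support. Inputs have a cost $b(x)\ge0$ and a budget $B\ge b(x_0)$. Logarithms are to base two.

The message $M$ and key $K$ are independent uniform strings of $\lceil nR\rceil$ and $\lceil nR_K\rceil$ bits. The encoder forms $X_i$ from $(M,K,S^i)$ in the causal case and from $(M,K,S^n)$ in the noncausal case. Like the likelihood encoder in \cite{LWKW}, it may use private randomness $\omega$. The decoder sees $(Y^n,K)$. A rate is achievable if the error probability and $D(P_{Z^n}\|Q_0^{\times n})$ tend to zero and $\limsup\frac1n\sum_i\E b(X_i)\le B$. The suprema of achievable rates are $C_\cc(R_K)$ and $C_\nc(R_K)$. We omit the subscript in statements that cover both.

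An auxiliary $U$, together with an input $X$, is \emph{admissible} if the joint law is $P_SP_{U,X|S}P_{Y,Z|S,X}$ with $P_Z=Q_0$ and $\E b(X)\le B$. In the causal case we also require $U$ to be independent of $S$. Put
\[
\Phi(U)=I(U;Y)-I(U;S).
\]
Let $\bar C_\cc$ and $\bar C_\nc$ be the maxima of $\Phi$ in the two cases, and call a maximizer \emph{optimal}. By \cite[Thms.~1--4]{LWKW}, $C(R_K)\le\bar C$, and every finite admissible $U$ gives
\begin{equation}\label{eq:known}
C(R_K)\ge\Phi(U)\qquad\text{if } R_K>I(U;Z)-I(U;Y).
\end{equation}
There $X$ is a function of $(U,S)$. Randomized inputs are covered by adjoining independent randomness to the state for achievability, and to the key for the converse. The cardinality bounds in \cite{LWKW} play no role in its achievability proofs.

The \emph{minimum key rate} is $R^*=\inf\{R_K\ge0\colon C(R_K)=\bar C\}$.

\section{Main Results for DMCs}\label{sec:main}
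\subsection{Causal CSI at the Transmitter}
Given $V=v$, join $s$ to $y$ whenever $P_{S,Y|V}(s,y|v)>0$. Let $G$ be the set of states in the component of this bipartite graph that contains $S$. This \emph{common part} is a function of $(V,S)$ and also of $(V,Y)$.

\begin{theorem}\label{thm:c}
For every DMC,
\begin{equation}\label{eq:c}
R^*_\cc=\min\big[I(V;Z)-I(V;Y)-H(G|V,Z)\big]^+,
\end{equation}
where the minimum is over optimal causal auxiliaries with $|\mathcal V|\le|\mathcal X|^{|\calS|}$.
\end{theorem}

\subsection{Noncausal CSI at the Transmitter}
\begin{theorem}\label{thm:nc}
For every DMC,
\begin{equation}\label{eq:nc}
R^*_\nc=\min\big[I(U;Z)-I(U;Y)\big]^+,
\end{equation}
where the minimum is over optimal noncausal auxiliaries with $|\mathcal U|\le(|\mathcal X|+1)^{|\calS|}$.
\end{theorem}

\begin{remark}
If $P_{Y|S,X}$ has no zero entry, then $G$ is constant and \eqref{eq:c} is the key rate in \eqref{eq:known}. If $Y$ reveals $S$, then $G=S$ and the bracket becomes $I(V;Z|S)-I(V;Y|S)-H(S|Z)$, in agreement with \cite[Thm.~2]{ZBN}.
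\end{remark}

\subsection{Smaller Key Rates}
\begin{theorem}\label{thm:unc}
No algorithm, given a DMC with rational probabilities and no cost constraint, lists rational upper bounds converging to $C_\cc(0)$. The same holds for $C_\nc(0)$. In particular, neither quantity can be computed to a prescribed accuracy.
\end{theorem}

\begin{remark}
A maximum of an expression in entropies, over PMFs on computably bounded alphabets and under non-strict constraints of the same kind, can be approximated from above. Theorem~\ref{thm:unc} therefore excludes every capacity formula of this type, whether it uses one letter or a computable number of letters. It does not exclude formulas with unbounded auxiliaries, such as those of \cite{Li2}.
\end{remark}

\section{Proof of the Converse Parts}\label{sec:conv}
Suppose $C(R_K)=\bar C$. A diagonal choice gives reliable covert codes whose rates tend to $\bar C$. With $W=(M,K)$, Fano's inequality and $I(W;Z^n)\le H(W)$ give
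\begin{equation}\label{eq:fano}
I(W;Y^n)\ge n\bar C-o(n),\qquad I(W;Z^n)-I(W;Y^n)\le nR_K+o(n).
\end{equation}
Let $Q$ be an independent uniform index in $[1:n]$. Since
\[
D(P_{Z^n}\|Q_0^{\times n})=nH(Z_Q)-H(Z^n)+nD(P_{Z_Q}\|Q_0),
\]
we have $P_{Z_Q}\to Q_0$ and $H(Z^n)=nH(Z_Q)-o(n)$. We pass to subsequences freely.

Call $\mathsf r(x,s)=P_{Y|S,X}(\cdot|s,x)$ a \emph{row}. The \emph{label} of an auxiliary $U$ consists of its common part $G$ and the PMFs $P_{Y|U,S}(\cdot|U,s)$ for $s\in G$. It is a function of $(U,S)$ and of $(U,Y)$. Say that $L$ is \emph{connected} if $I(X;Y|L,S)=0$ and, given each value of $L$, the support of $(S,Y)$ is a connected bipartite graph. The next two lemmas are proved at the end of the section.

\begin{lemma}\label{lem:label}
(a) If $U$ is optimal, then $\mathsf r(X,S)$ is a function of $(U,S)$. Hence its label lies in a fixed set of size at most $(|\mathcal X|+1)^{|\calS|}$.

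(b) In the noncausal case, the label of an optimal $U$ is optimal and connected. If $(U,U')$ is also optimal, it has the same label almost surely.
\end{lemma}

\begin{lemma}\label{lem:key}
Let $L^n$ be a sequence over a fixed finite alphabet such that
\begin{enumerate}
\item $H(L^n|W,Y^n)=o(n)$ and $I(L^n;Y^n|W,X^n,S^n)=o(n)$;
\item $(L_Q,X_Q,S_Q,Y_Q,Z_Q)$ converges in law to $(L,X,S,Y,Z)$, where $L$ is connected and $\Phi(L)\le\bar C$.
\end{enumerate}
Then $\Phi(L)=\bar C$ and $R_K\ge I(L;Z)-I(L;Y)$. The same holds if independent randomness is adjoined to $W$.
\end{lemma}

To take limits of auxiliaries $U$ with $U-(X_Q,S_Q)-(Y_Q,Z_Q)$, we identify $U$ with the posterior $P_{X_Q,S_Q|U}$. This is a random point of a compact simplex, and entropies conditioned on $U$ are expectations of continuous functions of it. Every sequence of auxiliaries thus has a subsequence that converges in law, jointly with the channel variables, to an admissible auxiliary. The limit may have an infinite alphabet, which does not increase $\bar C$ by the support lemma \cite{CK}. So $\limsup\Phi(U)\le\bar C$. If $\Phi(U)\to\bar C$, we call $U$ \emph{asymptotically optimal}. Lemma~\ref{lem:label}(a) then gives
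\begin{equation}\label{eq:row}
H(\mathsf r(X_Q,S_Q)|U,S_Q)\to0,\qquad I(X_Q;Y_Q|U,S_Q)\to0.
\end{equation}

\begin{proof}[Converse proof of Theorem~\ref{thm:c}]
The auxiliary $V=(Q,W,Y^{Q-1})$ is independent of $S_Q$, and $I(V;Y_Q)\ge I(W;Y^n)/n$. So it is asymptotically optimal.

Let $F_i(s)$ be the row that the encoder would use at time $i$ if $S_i=s$. Then $F_i$ is a function of $(W,\omega,S^{i-1})$, and $(V,F_Q)$ is independent of $S_Q$. By \eqref{eq:row}, $\sum_sP_S(s)H(F_Q(s)|V)\to0$. Hence
\[
H(F^n|W,Y^n)\le nH(F_Q|V)=o(n).
\]
Let $G_i$ be the component of $S_i$ in the support graph of the channel $F_i$. It is also a function of $(F_i,Y_i)$, so $L_i=(F_i,G_i)$ meets the first condition of Lemma~\ref{lem:key}.

In the limit, $F$ is a causal admissible auxiliary with common part $G$. The pair $(F,G)$ is connected, and $\Phi(F,G)=I(F;Y)\le\bar C_\cc$. By Lemma~\ref{lem:key}, $F$ is optimal and
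\[
R_K\ge I(F,G;Z)-I(F,G;Y)=I(F;Z)-I(F;Y)-H(G|F,Z).
\]
Finally, $F$ takes at most $|\mathcal X|^{|\calS|}$ values and $G$ is a fixed function of $(F,S)$. We may therefore let $R_K$ decrease to $R^*_\cc$ by compactness.
\end{proof}

\begin{proof}[Converse proof of Theorem~\ref{thm:nc}]
Let $\tau=(\tau_1,\dots,\tau_n)$ be independent and uniform on $[0,1]$. For $0<t<1$ define
\[
U_t=\big(Q,W,(\tau_j)_{j\ne Q},(Y_j)_{j\ne Q,\,\tau_j<t},(S_j)_{j\ne Q,\,\tau_j>t}\big),\qquad V_t=\big(U_t,(Y_j)_{j\ne Q}\big).
\]
Csisz\'ar's sum identity, applied in the order given by $\tau$, yields
\[
\int_0^1\Phi(U_t)\,dt=H(Y_Q)-\tfrac1nH(Y^n|W)\ge\bar C_\nc-o(1).
\]
So, along a subsequence, $U_t$ is asymptotically optimal for almost every $t$.

The chain rule gives $\int_0^1H(S_Q|Y_Q,V_t)\,dt=\frac1nH(S^n|Y^n,W)$. Also,
\[
H(S^n|Y^n,W)\ge nH(S)-H(Y^n|W)+nH(Y_Q|X_Q,S_Q).
\]
Together these show that
\[
\int_0^1\big[\Phi(V_t)+I(X_Q;Y_Q|V_t,S_Q)\big]dt\ge H(Y_Q)-\tfrac1nH(Y^n|W).
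\]
The second term in the integrand is at most $I(X_Q;Y_Q|U_t,S_Q)$, which vanishes by \eqref{eq:row}. So $V_t$ too is asymptotically optimal for almost every $t$, along a further subsequence.

Choose a countable dense set of such $t$, and take a joint limit $(\bar U_t,\bar V_t)_t$ of the posteriors. For $s<t$, both $U_s$ and $V_t$ are functions of $V_s$. Hence $\bar V_s$ is the posterior of $(X,S)$ given $(\bar U_s,\bar V_s,\bar V_t)$, and this triple is optimal. By Lemma~\ref{lem:label}(b), all the $\bar U_t$ and $\bar V_t$ have the same label $L$, which is optimal and connected.

Fix $s<t$ and $\epsilon>0$. The label is a Borel function of $(\bar U_s,S)$, and also of $(\bar V_t,Y)$. Change each function on a set of probability at most $\epsilon$ so that it becomes almost surely continuous. Apply the two functions to the posteriors at blocklength $n$, position by position. This gives sequences $L^n$ and $\tilde L^n$ that differ in an expected fraction at most $2\epsilon+o(1)$ of the positions.

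The sequence $L^n$ is determined by $(W,\tau,S^n)$ and, on average, $sn$ outputs. The sequence $\tilde L^n$ is determined by $(W,\tau,Y^n)$ and, on average, $(1-t)n$ states. Let $\epsilon\to0$, $s\to0$, and $t\to1$ slowly with $n$. By Fano's inequality, both $H(L^n|W,\tau,S^n)$ and $H(L^n|W,\tau,Y^n)$ are $o(n)$. Lemma~\ref{lem:key} now gives $R_K\ge I(L;Z)-I(L;Y)$, and compactness completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:label}]
(a) Given $U$, draw the values $\xi(s)\sim P_{X|U,S=s}$ independently of each other and of $S$, and set $X=\xi(S)$. Then $(U,\xi)$ is admissible and $\Phi(U,\xi)=\Phi(U)+I(\xi;Y|U)$. So the PMF $\sum_sP_{S|U}(s|U)\,\mathsf r(\xi(s),s)$ does not depend on $\xi$. Changing one value $\xi(s)$ at a time proves the claim.

(b) For any random variables $U$ and $L$,
\begin{equation}\label{eq:merge}
\Phi(L)-\Phi(U,L)=I(U;S|L,Y)-I(U;Y|L,S).
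\end{equation}
Let $L$ be the label of $U$. It is connected by (a) and the definition. Let $\tilde U$ be $U$ or $(U,U')$. Since $L$ is a function of $(\tilde U,S)$ and of $(\tilde U,Y)$, we have $\Phi(\tilde U,L)=\bar C_\nc$. Since $(L,S)$ determines the row, $I(\tilde U;Y|L,S)=0$. By \eqref{eq:merge}, $L$ is optimal and $I(\tilde U;S|L,Y)=0$.

Thus the law of $\tilde U$ given $(L,S,Y)$ is the same on any two edges of the support graph that share a vertex. By connectedness, $\tilde U$ is independent of $(S,Y)$ given $L$; this is the double Markov argument of \cite{CK}. So the graph of $L$ is a whole component of the graph of $\tilde U$, with the same rows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $U=(Q,W,L^n,Y^{Q-1},S_{Q+1}^n)$. By Csisz\'ar's sum identity,
\begin{align*}
n\Phi(U)&=nH(Y_Q)-nH(S)+H(S^n|W,L^n)-H(Y^n|W,L^n)\\
&\ge I(W;Y^n)-H(L^n|W,Y^n)\ge n\bar C-o(n).
\end{align*}
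By the chain rule, $nI(U;Y_Q|X_Q,S_Q)\le I(L^n;Y^n|W,X^n,S^n)=o(n)$. Together with $I(X_Q;Y_Q|L_Q,S_Q)\to0$, this gives $I(U;Y_Q|L_Q,S_Q)\to0$. Now \eqref{eq:merge} and $\Phi(L)\le\bar C$ force $\Phi(L)=\bar C$ and $I(U;S_Q|L_Q,Y_Q)\to0$.

By Pinsker's inequality, the laws of $U$ given adjacent edges of a limiting support graph approach each other in total variation. The graphs are connected and $Y_Q$ has a finite alphabet, so $I(U;Y_Q|L_Q)\to0$. Therefore
\begin{align*}
I(W,L^n;Y^n)&\le nI(U;Y_Q)=nI(L;Y)+o(n),\\
I(W,L^n;Z^n)&\ge H(Z^n)-nH(Z_Q|L_Q)=nI(L;Z)-o(n).
\end{align*}
On the other hand, \eqref{eq:fano} gives
\[
I(W,L^n;Z^n)-I(W,L^n;Y^n)\le nR_K+H(L^n|W,Y^n)+o(n),
\]
which proves the lemma.
\end{proof}

\section{Proof of the Achievability Parts}\label{sec:ach}
Achievability in Theorem~\ref{thm:nc} is \eqref{eq:known}. For Theorem~\ref{thm:c} we use a block version of \eqref{eq:known}.

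\begin{lemma}\label{lem:block}
Let $\bV$ be finite and independent of $S^\ell$. Let $X^\ell$ be generated causally from $(\bV,S^\ell,\omega)$, with $Z^\ell\sim Q_0^{\times\ell}$ and expected average cost at most $B$. If $\ell R_K>I(\bV;Z^\ell)-I(\bV;Y^\ell)$, then $C_\cc(R_K)\ge I(\bV;Y^\ell)/\ell$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:known} to the stateless DMC whose inputs are the causal strategies for $\ell$ uses, each with its expected cost. Fill any incomplete block with $x_0$.
\end{proof}

\begin{proof}[Achievability proof of Theorem~\ref{thm:c}]
Fix an optimal $V$. Let $\bV$ be a table with an independent entry $\bV(g^{i-1})\sim P_V$ for every sequence $g^{i-1}$ of subsets of $\calS$, for $1\le i\le\ell$. At time $i$, the encoder sets $V_i=\bV(G^{i-1})$, draws $X_i$ from $P_{X|V,S}$, and computes $G_i$ from $(V_i,S_i)$. Each step reads a fresh entry, so the tuples $(V_i,S_i,X_i,Y_i,Z_i)$ are IID. Since $(\bV,Y^{i-1})$ determines $V_i$, we have $I(\bV;Y^\ell)=\ell I(V;Y)$.

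For the warden,
\[
\frac{P(z^\ell|\bV)}{Q_0^{\times\ell}(z^\ell)}=\sum_{g^\ell}\prod_{i=1}^\ell\frac{P_{G,Z|V}(g_i,z_i|\bV(g^{i-1}))}{Q_0(z_i)}.
\]
Condition on $(V^\ell,G^\ell,Z^\ell)$, and put $\Pi_j=\prod_{i\le j}P_{G,Z|V}(G_i,Z_i|V_i)/Q_0(Z_i)$. The term $g^\ell=G^\ell$ equals $\Pi_\ell$. Sequences that first leave $G^\ell$ at time $j$ read only unused entries afterwards. Their total has conditional mean at most $\Pi_{j-1}/q$, where $q=\min_zQ_0(z)$. By Jensen's inequality,
\[
I(\bV;Z^\ell)\le\log\frac{\ell+1}{q}+\E\max_{0\le j\le\ell}\log\Pi_j .
\]
Now $\log\Pi_j$ is a random walk with bounded steps of mean $\mu=I(V;Z)-H(G|V,Z)$. So $I(\bV;Z^\ell)\le\ell[\mu]^++O(\sqrt\ell)$. Lemma~\ref{lem:block} then applies, for large $\ell$, whenever $R_K>[\mu-I(V;Y)]^+$.
\end{proof}

\section{Proof of Uncomputability}\label{sec:unc}
\subsection{Subgroup Tests and the Channel}
A \emph{subgroup test} consists of finitely many generators, finitely many nonempty words in the generators and their inverses, and a nonempty family $\calD$ of sets of these words. Let the generators act as permutations of a finite set. The \emph{color} of a point is the set of words that fix it, and the point \emph{passes} if its color lies in $\calD$. The \emph{value} of the test is the supremum of the fraction of passing points.

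We use the following theorem \cite[Sec.~7]{BCLV}, \cite{BCV}. \emph{From a Turing machine one can compute a test such that, if the machine halts, all points pass in some action, and otherwise the value is less than one.} A test in \cite{BCLV} is a mixture of several tests of our form; taking their conjunction preserves both properties.

From a test we build a multigraph. Its vertices $1,\dots,k$ are called \emph{layers}, and each edge is an $S$-edge or a $Z$-edge.
\begin{itemize}
\item There is one \emph{hub} for each generator $g$, and a further hub $*$.
\item A word $w$ with $m$ letters has a \emph{test path} on $2m$ new layers, from $u_w$ to $u'_w$, in which $m$ $Z$-edges alternate with $m-1$ $S$-edges. A \emph{closing} $S$-edge joins $u_w$ to $u'_w$.
\item If the $t$-th letter to act is $g$, the first and second ends of the $t$-th $Z$-edge are attached to the hubs $g$ and $*$, respectively. If it is $g^{-1}$, they are attached to $*$ and $g$.
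\item Each attachment is a \emph{chain} of three double edges through two new layers. A double edge is an $S$-edge and a $Z$-edge in parallel.
\end{itemize}

The channel state consists of a color $c$ with PMF $\nu$ on $\calD$, and independent uniform bits $S_1,\dots,S_k$ and $S'_0,\dots,S'_k$. The input consists of bits $X_0,\dots,X_k,X'$, and $x_0$ is all zero. The warden sees $c$ and the bits $Z_a=X_a\oplus S'_a$. Thus the $Z_a$ are uniform under $Q_0$, and the encoder can set them at will. The receiver sees $c$ and a random selection of the following \emph{items}, with their names:
\begin{itemize}
\item the bit $X'$, with probability $\lambda$;
\item the \emph{marks}: $Z_0$ with probability $1/2$, and $S_a$ and $Z_a$ with probability $p_a$ each, where $p_1>\dots>p_k>0$;
\item the \emph{edges}: $S_a\oplus S_b$ for an $S$-edge $ab$ and $Z_a\oplus Z_b$ for a $Z$-edge, with probability $\delta$ on chains and $\beta$ elsewhere.
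\end{itemize}
The closing edge of $w$ is available only when $w\in c$. Given $c$, items are selected independently, with one exception. If $w\notin c$, then $S_{u_w}$ and $S_{u'_w}$ are \emph{exclusive}: they are never selected together.

The $p_a$ and $\beta$ are fixed rationals, and $\delta\le\beta$ is the reciprocal of an integer. We take them so small that, even with all closing edges available, on average at most $1/4$ items other than $X'$ and $Z_0$ are selected. One more restriction on $\beta$ is made below. Constants in $O(\cdot)$ are computable from the test and do not depend on $\nu$, $\delta$, or the code.

Items are linear forms over $\mathbb F_2$. For a set $J$ of marks and edges, let $r(J)$ be its rank after the substitutions $Z_0=0$ and $Z_a=S_a$. This is $k$ minus the number of components, under the edges of $J$, that contain no marked layer. Let $r_\nu(J)$ be the expected rank when each closing edge in $J$ is kept independently with probability $\nu_w=\nu\{c\colon w\in c\}$.

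Now let $J$ contain each mark and edge independently with its listed probability, and put $\bar r=\E r_\nu(J)$. We choose the rational number $\lambda\in[1/4,3/4]$ so that the items selected at one channel use have expected rank $1+\bar r$ \emph{without} substitution.

\begin{lemma}\label{lem:red}
There is a constant $\kappa>0$, computable from the test, with the following properties.

(a) If all points pass in some action, then for every $\delta$ some $\nu$ with entries in $\delta^3\mathbb Z$ has $C_\cc(0)\ge1-\kappa\delta^3$.

(b) If for arbitrarily small $\delta$ some $\nu$ has $C_\nc(0)\ge1-\kappa\delta^3$, then the test has value one.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:unc}]
Recall that $C_\cc\le C_\nc$. By Lemma~\ref{lem:red}, a machine runs forever if and only if, for some $\delta$, each of the finitely many $\nu$ with entries in $\delta^3\mathbb Z$ has $C(0)<1-\kappa\delta^3$. An algorithm listing convergent upper bounds would eventually certify this. The nonhalting machines would then be recursively enumerable, which they are not.
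\end{proof}

Both parts of Lemma~\ref{lem:red} use a \emph{lifted graph}. Write $S_{j,a}$ for $S_a$ at time $j$, and similarly for $Z$. Suppose that $Z_{\pi_a(j),a}=S_{j,a}$ up to known constants, for bijections $\pi_a$ between time indices. The items then become marks and edges on the vertices $(j,a)$. An $S$-edge $ab$ joins $(j,a)$ to $(j,b)$, and a $Z$-edge joins $(j,a)$ to $(\pi_b^{-1}\pi_a(j),b)$. For uniform $S$, the entropy of a set of items is its rank in this graph. If $\pi_a$ is constant along chains, the lifted test path from $(j,u_w)$ ends at $(w(j),u'_w)$, where $g$ acts as $\pi_*^{-1}\pi_g$.

\subsection{From a Passing Action to a Code}
\begin{proof}[Proof of Lemma~\ref{lem:red}(a)]
Take $\ell$ points forming disjoint copies of the action. Let $\nu^*$ be the PMF of their colors, and choose $\nu$ on the grid with $\|\nu-\nu^*\|_1=O(\delta^3)$. Divide time into blocks of length $\ell$. After each block, the encoder identifies its positions with the points, matching colors as far as possible. For large $\ell$, the expected fraction of mismatches is $O(\delta^3)$.

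Let $\pi_*$ be the shift to the next block, let $\pi_g=\pi_*\circ g$, and extend these maps along the chains. With a collection $\bV$ of independent uniform bits, the encoder sets
\[
X'_i=V'_i,\qquad Z_{i,0}=V_{i,0},\qquad Z_{\pi_a(j),a}=V_{\pi_a(j),a}\oplus S_{j,a}.
\]
In the first block, private bits replace $S$. We use enough blocks that the first and last are negligible.

The scheme is causal, and $(X',S,Z)$ is IID uniform and independent of the colors. So the warden's output is IID $Q_0$, and it carries one bit about $\bV$ per channel use. The receiver's output carries $1+\bar r-\rho$ bits, where $\rho$ is the expected rank per position of the selected part of the lifted graph.

We claim that $\rho\le\bar r+O(\delta^3)$. Mismatches and the passage from $\nu$ to $\nu^*$ change both sides by $O(\delta^3)$, so we may ignore them. Add the items in the order marks, test paths, closing edges, chain edges. For each item, compare the probability that it is spanned by the selected earlier items with the same probability for a random lift.

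Each lifted test path is a copy of the original. A fraction $\nu_w$ of the copies close up and have the closing edge available, and the others have none. The marks on one copy are independent. Indeed, an exclusive pair occurs only at a point not fixed by $w$, so its two vertices lie on different copies. This settles all items except the chain edges.

For a chain edge $e$, with probability $1-O(\delta^2)$ at most one other chain edge is selected. Whether $e$ is spanned then depends only on the subgraph reachable from $e$ through at most one other chain edge. As chains have length three, this subgraph contains at most one test path. Its only cycles are double edges and that path with its closing edge. So it too lifts to disjoint copies with the same selection probabilities. Since $e$ is selected with probability $\delta$, the claim follows.

The receiver thus gets at least $1-\eta$ bits per use, with $0<\eta=O(\delta^3)$. Assume $3\eta<1$, since otherwise (a) is trivial for large $\kappa$. Remove a fraction $3\eta$ of the bits $V_{i,0}$ from $\bV$ and make them private. The warden's information falls to $1-3\eta$, while the receiver's stays at least $1-5\eta/2$. Lemma~\ref{lem:block} applies with $R_K=0$.
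\end{proof}

\subsection{From a Code to a Nearly Passing Action}
We use two consequences of the submodularity of entropy.
\begin{itemize}
\item[(S1)] Among random sets of variables with given inclusion probabilities, nested sets minimize the expected entropy \cite{Lovasz}. In particular, the entropy can only fall if an item shown independently at each position with probability $p$ is instead shown everywhere with probability $p$ and nowhere otherwise.
\item[(S2)] Showing $A$ and $A'$ exclusively, with probabilities $p$ and $p'$, gives more entropy than showing them independently. The difference is $pp'I(A;A'|\text{everything else shown})$.
\end{itemize}
We also need the following lemma, proved in Section~\ref{sec:rigid}.

\begin{lemma}\label{lem:rigid}
Let $S^n$ and $Z^n$ be binary, with $H(S^n|W)$ and $H(Z^n|W)$ both $n-o(n)$. Let $\calT$ and $\calT'$ contain each position independently with probabilities $x$ and $y$, and put
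\[
\Psi(x,y)=H(S_\calT,Z_{\calT'}|W,\calT,\calT').
\]
Suppose $\Psi(p,p)\le(2p-p^2)n+o(n)$ for a fixed $p\in(0,1)$. Then, for suitable $x,y\to0$, the tuple $(W,\calT,\calT',S_\calT,Z_{\calT'})$ determines a permutation $\pi$ and bits $v^n$ such that $Z_{\pi(j)}=S_j\oplus v_j$ at all but an expected $o(n)$ positions.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:red}(b)]
The rate $R=1-2\kappa\delta^3$ is achievable, since message bits can be replaced by private ones. For each $\delta$ take a code of this rate with sufficiently large $n$. Put $W=(M,c^n)$ and $h(\cdot)=H(\cdot|W)/n$, and let $S_a$ and $Z_a$ denote whole sequences. Covertness and $R<1$ give
\begin{equation}\label{eq:full}
h(S_1,\dots,S_k)=k,\qquad h(Z_0,\dots,Z_k)\ge k.
\end{equation}
Let $ne_0$ be the entropy of the selected marks and edges, given $W$ and the selection. Define $e_1$ likewise, with the exclusive pairs made independent. Let $e_2=\E h(J)$, where $h(J)$ refers to the items of $J$ at all positions where they are available. Fano's inequality gives $R\le1+\bar r-e_0+O(\delta^3)$. With (S1) and (S2), we obtain
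\begin{equation}\label{eq:chain}
e_2\le e_1\le e_0\le\bar r+O(\delta^3).
\end{equation}

\emph{1) Marks.} Let $J_0$ be the set of marks in $J$, and put $\Delta=\E h(J_0)-\E r(J_0)$. Write $S_{\le a}=(S_1,\dots,S_a)$ and $Z_{\le b}=(Z_0,\dots,Z_b)$. Apply (S1) first to the $Z$-marks, for each value of the $S$-marks, and then to the $S$-marks. This gives
\[
\E h(J_0)\ge\E h(S_{\le\mathsf a},Z_{\le\mathsf b}),
\]
where $\mathsf a\ge0$ and $\mathsf b\ge-1$ are independent, $P(\mathsf a\ge a)=P(\mathsf b\ge a)=p_a$ for $a\ge1$, and $P(\mathsf b\ge0)=1/2$. By \eqref{eq:full}, $h(S_{\le a},Z_{\le b})\ge\max\{a,b\}$. Moreover, $\E\max\{\mathsf a,\mathsf b\}=\sum_a(2p_a-p_a^2)=\E r(J_0)$. Hence $\Delta\ge0$, and
\begin{equation}\label{eq:tri}
h(S_{\le a},Z_{\le a})\le a+O(\Delta),\qquad 0\le a\le k.
\end{equation}

We can sharpen the first application of (S1) on the event that $S_a$ is the only $S$-mark. Before applying it, move equal probabilities from the sets $\{Z_0,\dots,Z_{a-1}\}$ and $\{Z_a\}$ to their union and to the empty set. This keeps the inclusion probabilities, and shows that $h(Z_a|S_a)-h(Z_a|S_a,Z_{\le a-1})=O(\Delta)$. By \eqref{eq:full} and \eqref{eq:tri},
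\[
h(Z_a|S_a,Z_{\le a-1})\le h(S_{\le a-1}|Z_{\le a-1})+h(Z_a|S_{\le a})=O(\Delta).
\]
Also $h(Z_0)=O(\Delta)$ by \eqref{eq:tri}, and $h(Z_a)\ge1-h(Z_0)$ by \eqref{eq:full}. Altogether,
\begin{equation}\label{eq:eps}
\epsilon:=h(Z_0)+\sum_{a\ge1}\big[h(Z_a|S_a)+h(S_a|Z_a)\big]\le\kappa_1\Delta,
\end{equation}
with $\kappa_1$ computable from the $p_a$. We choose $\beta$ so small that $J$ contains an edge with probability at most $1/(4\kappa_1)$.

\emph{2) Edges.} If $J$ contains at most two chain edges, then
\begin{equation}\label{eq:edges}
h(J)-h(J_0)\ge r_\nu(J)-r(J_0)-2\epsilon.
\end{equation}
To see this, suppose first that all edges are available everywhere. Let $\mathcal A$ be the set of marked layers, and let $\mathcal A'$ contain one layer from each unmarked component. Along a spanning forest, the edges and $S_{\mathcal A\cup\mathcal A'}$ determine all of $S$ up to normalized entropy $\epsilon$, since each term of \eqref{eq:eps} is used at most once. So
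\[
h(\text{edges}|S_{\mathcal A})\ge k-|\mathcal A|-|\mathcal A'|-\epsilon=r(J)-r(J_0)-\epsilon.
\]
As $h(J_0|S_{\mathcal A})\le\epsilon$, we get \eqref{eq:edges} with $r$ in place of $r_\nu$.

Different test paths lie in different components, so each closing edge adds zero or one to the rank regardless of the others. Drop those that add zero. Restricting each remaining one to its available positions costs at most $1-\nu_w$. This proves \eqref{eq:edges}.

Let $\zeta_J\ge0$ be the slack in \eqref{eq:edges}, and set $\zeta_J=0$ if $J$ has no edge or more than two chain edges. The latter event has probability $O(\delta^3)$. Averaging and using \eqref{eq:eps} gives
\[
e_2-\bar r\ge\Delta/2+\E\zeta_J-O(\delta^3).
\]
By \eqref{eq:chain}, each of $\epsilon$, $\E\zeta_J$, $e_0-e_1$, and $e_1-e_2$ is $O(\delta^3)$. The probability that $J$ is exactly a given double edge is of order $\delta^2$. The probability that it is exactly a given test path with its closing edge is of order one. For these sets, therefore,
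\begin{equation}\label{eq:cycles}
h(J)\le r_\nu(J)+O(\delta).
\end{equation}

\emph{3) Permutations.} Pass from $e_1$ to $e_2$ by applying (S1) item by item, with $S_a$ and $Z_a$ last. No step increases the entropy. With probability bounded away from zero, $J$ contains no other item. So for layer $a$,
\[
\Psi(p_a,p_a)/n\le\E h(J\cap\{S_a,Z_a\})+O(\delta^3)\le2p_a-p_a^2+O(\delta^3).
\]
Let $\delta\to0$. Lemma~\ref{lem:rigid} applies to every layer and gives permutations $\pi_a$. Conditioning on the additional $o(n)$ bits, and correcting $Z$ at $o(n)$ positions, changes every entropy by $o(n)$. Given these bits, $S$ still has entropy $kn-o(n)$. Hence $e_0$, $e_1$, and each $h(J)$ equal the corresponding normalized expected ranks in the lifted graph, up to $o(1)$. All counts below are in expectation.

\emph{4) Colors.} The lift of a double edge $ab$ has rank $2n$ minus the number of cycles of $\pi_a^{-1}\pi_b$. By \eqref{eq:cycles}, $\pi_a$ and $\pi_b$ agree at all but $o(n)$ points. Let the lifted test path from $(j,u_w)$ end at $(\hat w(j),u'_w)$. Then $\hat w$ agrees at all but $o(n)$ points with the word $w$ in the permutations $\pi_*^{-1}\pi_g$.

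The lifts of a test path have full rank. By \eqref{eq:cycles}, the available closing edges add only $o(n)$ to it. They add at least half the number of $j$ with $w\in c_j$ and $\hat w(j)\ne j$, so this number is $o(n)$.

Now suppose $w\notin c_j$ but $\hat w(j)=j$. With probability bounded away from zero, the lifted path through $j$ is selected and, apart from the exclusive pair at $j$, no other item touching it is. The two bits of that pair then have one bit of conditional mutual information. Apply (S2) to the pairs one at a time in the lifted graph. Since $e_0-e_1\to0$, there are only $o(n)$ such $j$.

Thus all but $o(n)$ points $j$ have color $c_j\in\calD$ in the action $g\mapsto\pi_*^{-1}\pi_g$. The test has value one.
\end{proof}

\subsection{Recovering the Permutation}\label{sec:rigid}
\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Write the bits as $\pm1$. By submodularity, $\Psi(x,y)-(x+y-xy)n$ is concave in each variable. It is at least $-o(n)$ at the corners of the unit square, hence everywhere. It is at most $o(n)$ at $(p,p)$, hence everywhere, by concavity in one variable after the other.

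Fix an integer $m\ge3$ and put $x=1/m$. We first reveal a few bits of $Z^n$, as in \cite{Montanari}. Let $\calG=(W,\calT',Z_{\calT'})$, with $y\to0$ slowly. Given $\calG$, both sequences still have entropy $n-o(n)$. By concavity,
\begin{equation}\label{eq:pin}
\sum_iH(Z_i|\calG,\calT,S_\calT)\le\frac{\partial\Psi}{\partial y}(x,y)\le\frac{\Psi(x,y)-\Psi(x,0)}{y}=(1-x)n+o(n).
\end{equation}
Let $\alpha_i(\calT)=\E[Z_i|\calG,S_\calT]$, and let $\mathbb E$ also average over a uniform $i$. A bit with mean $\alpha$ has entropy
\[
1-\sum_{d\ge1}\frac{\alpha^{2d}}{2d(2d-1)\ln2}\ge1-\tfrac34\alpha^2-\tfrac14\alpha^4,
\]
because the coefficients sum to one and the first is below $3/4$. So \eqref{eq:pin} gives
\begin{equation}\label{eq:lower}
\mathbb E\alpha^2-\tfrac14\mathbb E[\alpha^2-\alpha^4]\ge x-o(1).
\end{equation}

Assign the positions independently and uniformly to $m$ parts $\calT_1,\dots,\calT_m$. Draw $Z^{(1)}$ and $Z^{(2)}$ separately from the posteriors of $Z^n$ given $(\calG,S_{\calT_1})$ and $(\calG,S_{\calT_2})$. For every partition,
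\[
H(Z^{(1)}|Z^{(2)},\calG)\ge H(Z^n|\calG)-I(S_{\calT_1};S_{\calT_2}|\calG)=n-o(n).
\]
The products $Z^{(1)}_iZ^{(2)}_i$ are therefore nearly unbiased on average, so $\mathbb E[\alpha_i(\calT_1)\alpha_i(\calT_2)]\to0$. It follows that
\[
\mathbb E\Big[\Big(Z_i-\sum_l\alpha_i(\calT_l)\Big)^2\Big]=1-m\,\mathbb E\alpha^2+o(1).
\]
By \eqref{eq:lower}, this quantity and $\mathbb E[\alpha^2-\alpha^4]$ both tend to zero.

Fix $(i,\calG,S^n,Z^n)$, and regard $f(\calT)=Z_i\alpha_i(\calT)$ as a function on the $x$-biased cube. Since $\mathbb E[(f-f^2)^2]=\mathbb E[\alpha^2-\alpha^4]\to0$, it is typically close to a $\{0,1\}$-valued function. Let $\mathsf W_d$ be its Fourier weight at degree $d$. Averaging over the partition only,
\[
\E\Big[\Big(1-\sum_lf(\calT_l)\Big)^2\Big]=(1-m\E f)^2+m\sum_{d\ge1}\mathsf W_d\big[1+(m-1)(1-m)^{-d}\big].
\]
The last bracket is zero for $d=1$ and at least $3/4$ for $d\ge2$. So typically $\E f\to x$, and the weight above degree one vanishes.

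For fixed bias, a Boolean function whose weight above degree one tends to zero agrees, with probability tending to one, with a function of one coordinate \cite{FKN,Nayar}. Since the mean is $x\le1/3$, there is an index $j$, depending on $(i,\calG,S^n,Z^n)$ but not on $\calT$, such that
\begin{equation}\label{eq:dict}
\mathbb E\big[(\alpha_i(\calT)-Z_i\mathbf 1\{j\in\calT\})^2\big]\to0.
\end{equation}

We claim that $P(j\in\calB)\to0$ for every random set $\calB$ of expected size $o(n)$ chosen independently of $\calT$. The pair $\Gamma=(\calB,S_\calB)$ has entropy $o(n)$. So $H(Z^n|\calG,\Gamma,\calT,S_\calT)\ge(1-x)n-o(n)$, and \eqref{eq:pin} gives $\sum_iI(Z_i;\Gamma|\calG,\calT,S_\calT)=o(n)$. By Pinsker's inequality, \eqref{eq:dict} also holds for $\E[Z_i|\calG,\Gamma,S_\calT]$. When $j\in\calB$, this conditional mean does not depend on whether $j\in\calT$. The claim follows.

Put $\calH=(\calG,\calT,S_\calT)$. Since $H(S^n|\calG)=n-o(n)$, all but an expected $o(n)$ bits of $S^n$ outside $\calT$ have bias $o(1)$ given $\calH$. Apply the claim to the exceptional set, formed from an independent copy of $\calT$. As $j$ does not depend on $\calT$, it avoids the exceptional set of $\calT$ itself with probability tending to one.

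So, with probability at least $1-x-o(1)$, the index $j$ lies outside $\calT$, the bit $S_j$ is nearly unbiased given $\calH$, and, by \eqref{eq:dict}, revealing it moves the conditional mean of $Z_i$ from nearly $0$ to nearly $\pm1$. Hence
\[
\mathbb E\max_{j'}\big|\E[Z_iS_{j'}|\calH]\big|\ge1-x-o(1).
\]
Let $m\to\infty$ slowly, and choose the maximizing index and sign as functions of $\calH$. They predict all but an expected $o(n)$ bits of $Z^n$. Since $H(Z^n|\calH)=n-o(n)$, they use an expected $n-o(n)$ distinct indices. Changing $o(n)$ of them yields a permutation.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{An Erasure Channel}
The smallest case of the above construction already defeats the known inner bounds. Let the state be two independent uniform bits $(S,S')$, let $x_0=0$, and let $Z=X\oplus S'$. The receiver sees either $S$ or $Z$, each with probability $1/2$, and knows which.

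Every admissible $U$ has $I(U;Y)=\frac12[I(U;S)+I(U;Z)]$, so $\Phi(U)\le I(U;Z)-I(U;Y)$. Thus \eqref{eq:known} gives a rate of at most $R_K$. The keyless rates in \cite[Thms.~4 and~7]{ZBN} are at most $\Phi(U,V)$, under the constraint $I(U,V;Y)>I(U,V;Z)$. They give no positive rate here.

\begin{theorem}
For this channel, $C_\cc(R_K)=C_\nc(R_K)=\min\{1/2,(1+R_K)/3\}$.
\end{theorem}
\begin{proof}
Let $W=(M,K)$. By (S2) and (S1), the entropy of the received bits, given $W$ and the selection, is at least
\[
\tfrac14\big[H(S^n|W)+H(Z^n|W)+H(S^n,Z^n|W)\big]\ge\tfrac n4(3-R-R_K)-o(n).
\]
It is also at least $n/2$, from the bits of $S^n$ alone. By Fano's inequality it is at most $n(1-R)+o(n)$, which proves the converse.

For achievability, let the $V_i$ be independent uniform bits. Set $Z_i=V_i$ at the first $\alpha\ell$ of $\ell$ positions, and $Z_i=V_i\oplus S_{i-1}$ at the rest. Then $I(\bV;Z^\ell)=\alpha\ell$ and $I(\bV;Y^\ell)=(1+\alpha)\ell/4$. Apply Lemma~\ref{lem:block} with $0<\alpha<\min\{1,(1+4R_K)/3\}$.
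\end{proof}

\subsection{The AWGN Channel}
Let $Y=X+S+N_Y$ and $Z=X+S+N_Z$, where $S\sim\mathcal N(0,T)$, $N_Y\sim\mathcal N(0,1)$, and $N_Z\sim\mathcal N(0,\sigma^2)$, with $T,\sigma^2>0$. The power budget is $P>0$, and $x_0=0$. As in \cite{LWKW}, put
\[
\gamma^*=\min\{1,P/(2T)\},\qquad T^*=(1-\gamma^*)^2T,\qquad P^*=T-T^*.
\]
By \cite[Thm.~8]{LWKW}, the noncausal covert capacity for long keys is $\frac12\log(1+P^*)$. It needs no key if $\sigma^2>1$, and any positive key rate suffices if $\sigma^2=1$. For $\sigma^2<1$, consider the affine functions
\begin{align}
\Lambda(v)&=d+v,&&T^*\le d\le T,\label{eq:fam1}\\
\Lambda(v)&=(1-\theta)^2T^*+(1+\theta^2T^*/P^*)v,&&0<\theta\le P^*/(P^*+1),\label{eq:fam2}
\end{align}
and define
\[
R(\Lambda)=\frac12\log\frac{T+1}{\Lambda(1)},\qquad R_K(\Lambda)=\frac12\log\frac{T+\sigma^2}{\Lambda(\sigma^2)}-R(\Lambda).
\]
Let $d$ decrease from $T$ to $T^*$, and then, if $T^*>0$, let $\theta$ increase. Both rates increase continuously and strictly, from zero to the pair in \cite[Thm.~8]{LWKW}.

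\begin{theorem}\label{thm:awgn}
Let $\sigma^2<1$. For every $\Lambda$ in \eqref{eq:fam1} or \eqref{eq:fam2},
\[
C_\nc(R_K(\Lambda))=R(\Lambda).
\]
For $\Lambda$ in \eqref{eq:fam1}, the same holds for $C_\cc$. In particular, the key rate in \cite[Thm.~8]{LWKW} is the minimum.
\end{theorem}

\begin{proof}[Achievability proof]
By continuity, it suffices to achieve $R(\Lambda)$ at every key rate above $R_K(\Lambda)$. For \eqref{eq:fam1}, apply \cite[Thm.~7]{LWKW} with the power $2\gamma T\le P$ for which $(1-\gamma)^2T=d$. For \eqref{eq:fam2}, let $X^*\sim\mathcal N(0,P^*)$ be independent of $S$, and put
\[
X=X^*-\gamma^*S,\qquad U=X^*+\theta(1-\gamma^*)S.
\]
With $N$ standard Gaussian, a direct computation gives
\[
I(U;X+S+\sqrt vN)-I(U;S)=\frac12\log\frac{T+v}{\Lambda(v)}.
\]
So $\Phi(U)=R(\Lambda)$ and $I(U;Z)-I(U;Y)=R_K(\Lambda)$. The proof of \cite[Thm.~8]{LWKW} establishes \eqref{eq:known} for these variables without using the value of $\theta$. (Its total-variation bounds decay exponentially, and the log-likelihood ratio at the warden is at most $O(n+\|z^n\|^2)$. With the inputs truncated in power, the divergence therefore vanishes too.)
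\end{proof}

\begin{proof}[Converse proof]
Let $W=(M,K)$ and $A_i=X_i+S_i$, and let $h$ now denote differential entropy. For $v>0$, put $Y_v^n=A^n+\sqrt vN^n$ with $N^n$ standard Gaussian, and
\[
\mathsf N(v)=\frac1{2\pi e}\,2^{\frac2nh(Y_v^n|W)}.
\]
By Costa's theorem \cite{Costa}, the entropy power of $Y_v^n$ given $W=w$ is concave in $v$. So is $\mathsf N$, which is a geometric mean of these functions.

Covertness gives $\E A_Q^2\to T$. The power constraint then gives $\E[A_QS_Q]\ge T-P/2-o(1)$. Thus $S^n$ can be estimated linearly from $Y_v^n$ with average squared error at most $T(P^*+v)/(T+v)+o(1)$. Since $W$ is independent of $S^n$,
\[
h(Y_v^n|W)\ge\tfrac n2\log(2\pi ev)+I(S^n;Y_v^n).
\]
The Gaussian rate-distortion bound now yields
\begin{equation}\label{eq:dpc}
\mathsf N(v)\ge\frac{v(T+v)}{P^*+v}-o(1).
\end{equation}

Suppose that $R>R(\Lambda)$ is achievable at key rate $R_K(\Lambda)$, and put $\eta=2^{-2(R-R(\Lambda))}<1$. Fano's inequality gives $\mathsf N(1)\le\eta\Lambda(1)+o(1)$. Covertness gives $h(Z^n)=\frac n2\log(2\pi e(T+\sigma^2))-o(n)$. With $I(W;Z^n)\le H(W)$, this implies $\mathsf N(\sigma^2)\ge\eta\Lambda(\sigma^2)-o(1)$. By concavity,
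\[
\mathsf N(v)\le\eta\Lambda(v)+o(1)\qquad\text{for every fixed }v\ge1.
\]
For \eqref{eq:fam1}, this contradicts \eqref{eq:dpc} when $v$ is large. For \eqref{eq:fam2}, it contradicts \eqref{eq:dpc} at $v=P^*(1-\theta)/\theta\ge1$, where $\Lambda(v)=v(T+v)/(P^*+v)$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}
The key rate needed to reach the covert capacity has a single-letter expression for every DMC, although the covert capacity with less key is not computable in general. The difference comes from masking one input with the state at another time. Below capacity this can help, and the best pattern of masks can encode the halting problem. At capacity, only the common part of the state and the output saves key.

We have not determined the minimum key rate when private randomness is limited. For the AWGN channel with causal CSI, Theorem~\ref{thm:awgn} covers all key rates only when $T\le P/2$; otherwise it stops at the key rate of \cite[Thm.~7]{LWKW}. Finally, Theorem~\ref{thm:unc} concerns algorithms that take the channel as input. It leaves open whether a single channel with rational probabilities can have a noncomputable covert capacity.

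\end{document}
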